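\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vs}{{\vec{\sigma}}}
\newcommand{\vt}{{\vec{\tau}}}

\title{Strengthening Nash Equilibria by Double or Nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Geffner and Tennenholtz proved that any Nash equilibrium of a bounded Bayesian game becomes semi-strong once suitable actions are added to the game. They also showed that it can be made to Pareto-dominate every equilibrium of the enlarged game when types are independent, and to quasi Pareto-dominate them in general. Their proof needs separate arguments for independent types, correlated types, and infinite action sets. We give one short proof for all of these cases. Each player is allowed to double, or to give up, the difference between her utility and her equilibrium utility, and the main step is to add the two resulting best-response inequalities. The proof gives Pareto-dominance for every prior, and a player with $m$ actions receives only $m+1$ new ones. This answers two questions of Geffner and Tennenholtz.
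\end{abstract}

\section{Introduction}

Two smugglers must each sail to the north port or to the south port. If they meet, they earn $100$ coins each, and if they miss each other they earn nothing. Choosing a port by a coin toss is a Nash equilibrium worth $50$ coins to each of them. It does not survive a conversation: the smugglers can agree to go north, and neither has a reason to break the agreement. Now imagine that a harbormaster makes two offers to each smuggler.
\begin{itemize}
\item \textbf{Double}: Choose a port and have your surplus over $50$ coins doubled. You get $150$ coins if you meet your partner and $-50$ if you do not.
\item \textbf{Nothing}: Stay at home and get exactly $50$ coins.
\end{itemize}
There is one exception to all of these payoffs. A smuggler whose partner accepts an offer gets $49$ coins if she has accepted one too, and $48$ coins if she has not.

Against a coin toss, every option is worth $50$ coins, so tossing coins is still an equilibrium. The agreement to go north, however, falls apart. A smuggler who expects a surplus wants to double it. Her partner then prefers to accept an offer as well, and both end up with $49$ coins. An equilibrium is called \emph{semi-strong}~\cite{penn} if every profitable agreement to leave it would be broken by one of the parties.

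Geffner and Tennenholtz~\cite{gt,gtec} showed that a designer who can add actions to a bounded Bayesian game can make any given Nash equilibrium semi-strong. If types are independent, this equilibrium also Pareto-dominates all equilibria of the new game. For correlated types they obtained a weaker property, quasi Pareto-dominance. In this paper we show that the harbormaster's two offers prove these results in full. The construction is a table with six entries, and its analysis consists of two short lemmas that apply equally to normal-form and Bayesian games, to independent and correlated types, and to finite and infinite action sets. We also get Pareto-dominance for correlated types, and extensions of linear size. These answer the first and third questions in \cite[Section~8]{gt}.

\subsection{Related work}

Two lines of research are relevant here. The first concerns \textbf{equilibria that resist coalitions}. Aumann's strong equilibrium~\cite{aumann} excludes all profitable joint deviations. Bernheim, Peleg and Whinston~\cite{bpw} exclude only those that are self-enforcing in a recursive sense, and Penn, Polukarov and Tennenholtz~\cite{penn} exclude those that are stable against single members of the coalition. The closest work to ours is that of Geffner and Tennenholtz~\cite{gt,gtec}. We owe to them the problem, the theorems that we reprove, and the idea of offering side bets that are unprofitable in equilibrium and that hurt the bettor's accomplices. Their players bet on the actions of others. For finite games with independent types, a counting argument locates an action that attracts enough bets. For correlated types, a second construction is analyzed through distances between conditional distributions. For infinite games the bets are placed on sets, and in the uncountable case optimal sets must be shown to exist. Our players bet on their own utility, which makes all of these steps unnecessary.

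The second line is \textbf{the removal of unwanted equilibria in mechanism design}. Adding options that become attractive only when somebody else departs from the intended play is a classical technique; see Ma, Moore and Turnbull~\cite{mmt} and Mookherjee and Reichelstein~\cite{mr}. The pattern in which one agent raises a flag and another is then induced to respond comes from this literature, and our construction follows it. Monderer and Tennenholtz~\cite{mt} steer play with promised payments that need not be made in equilibrium. Recently, Whitmeyer~\cite{whitmeyer} used transfers of mean zero to make truth-telling the unique equilibrium of a finite, strictly incentive-compatible mechanism with independent private values. In the last two papers the designer changes the utilities of existing action profiles, which is not allowed here. Our proof does not rely on any result from the papers above.

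\subsection{Paper Structure}

Section~\ref{sec:definitions} fixes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:sketch} explains the idea informally. The complete proof of the main theorem is in Section~\ref{sec:proof}, and Section~\ref{sec:size} recovers the exact size bounds stated in~\cite{gt}. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Basic definitions}\label{sec:definitions}

We use the model and notation of~\cite{gt}.

\subsection{Games and Equilibria}

A Bayesian game $\Gamma=(P,T,q,A,U)$ has players $P=\{1,\ldots,n\}$, type profiles $T=\prod_i T_i$ drawn from a common prior $q$, action profiles $A=\prod_i A_i$, and utility functions $U=(u_1,\ldots,u_n)$ with $u_i:T_i\times A\to\mathbb{R}$. It is \emph{bounded} if every $u_i$ is bounded. Normal-form games are the case in which each player has one type. A strategy $\tau_i$ assigns a distribution $\tau_i(t_i)$ on $A_i$ to each type $t_i$, and players randomize independently given their types. Type and action sets may be arbitrary measurable spaces, with utilities and strategies assumed measurable. Countable sets are taken to be discrete.

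We write $\E_\vt$ and $\Pr_\vt$ for expectation and probability under a strategy profile $\vt$, and $u_i(\vt)$ for the expected utility of $i$. Subscripts $-i$ and $-S$ refer to the players other than $i$ and to those outside $S$. Player $i$ \emph{best-responds} in $\vt$ if $u_i(\vt)\ge u_i(\vt_{-i},\tau_i')$ for every strategy $\tau_i'$. A \emph{Nash equilibrium} is a profile in which everyone best-responds.

\subsection{Resilience to coalitions}

\begin{definition}\label{def:semi}
A Nash equilibrium $\vs$ is \emph{semi-strong} if, for every nonempty $S\subseteq P$ and every profile of the form $\vt=(\vs_{-S},\vt_S)$, some $i\in S$ either has $u_i(\vt)\le u_i(\vs)$ or does not best-respond in $\vt$.
\end{definition}

\subsection{Game extensions}

An \emph{extension} of $\Gamma$ is a game $(P,T,q,A',U')$ in which, for every $i$, $A_i\subseteq A_i'$ and $u_i'$ agrees with $u_i$ on $T_i\times A$. We call the actions in $A_i$ \emph{old} and those in $A_i'\setminus A_i$ \emph{new}. A strategy of $\Gamma$ is regarded as a strategy of the extension that uses only old actions.

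\subsection{Comparing Nash Equilibria}

As in~\cite{gt}, both notions of dominance are weak. An equilibrium $\vs$ \emph{Pareto-dominates} $\vt$ if $u_i(\vs)\ge u_i(\vt)$ for every $i$. It \emph{quasi Pareto-dominates} $\vt$ if $\sum_{i\in S}u_i(\vs)\ge\sum_{i\in S}u_i(\vt)$ for every set $S$ of at least two players. The first property implies the second.

\section{Main Results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $\vs$ be a Nash equilibrium of a bounded Bayesian game $\Gamma=(P,T,q,A,U)$ with an arbitrary prior. Then $\Gamma$ has a bounded extension $\Gamma^\vs=(P,T,q,A^\vs,U^\vs)$ in which:
\begin{itemize}
\item[(a)] $\vs$ is a semi-strong Nash equilibrium.
\item[(b)] $\vs$ Pareto-dominates every Nash equilibrium.
\end{itemize}
If $A$ is finite, then $|A_i^\vs|=2|A_i|+1$ for every $i\in P$.
\end{theorem}

The two theorems of~\cite{gt} come with their own size bounds. These exceed $2|A_i|+1$ except in some degenerate games, and the next statement confirms that they can always be met.

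\begin{corollary}\label{cor:size}
Suppose that $A$ is finite, and let $|A|_{max}=\max_j|A_j|$. An extension satisfying (a) and (b) can be chosen to have whichever of the following properties is desired:
\begin{itemize}
\item[(i)] $|A_i^\vs|\le |A_i|\cdot|P|\cdot|A|_{max}$ for every $i\in P$.
\item[(ii)] $|A_i^\vs|=|A_i|+|A|$ for every $i\in P$.
\end{itemize}
\end{corollary}

Theorem~1 of~\cite{gt} asserts (a), (b) and, for finite $A$, (i), under the assumption that types are independent. Theorem~2 of~\cite{gt} asserts (a), the quasi Pareto version of (b) and, for finite $A$, (ii), for every prior. Both therefore follow from the statements above.

\section{Sketch of the Proof}\label{sec:sketch}

A deviation from a mixed equilibrium can be hard to recognize from the actions played. The following two examples, taken from~\cite[Section~4]{gt}, show why bets on a single action of a single opponent are not enough.

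\begin{example}
Three players receive bits that are uniformly distributed subject to having an odd sum. Each announces a bit, and all get utility $1$ if the announced sum is odd and $0$ otherwise. Announcing random bits is an equilibrium worth $1/2$. Announcing the true bits is worth $1$, although each player still sees each opponent's announcement as a fair coin.
\end{example}

\begin{example}
Two players name nonnegative integers, and both get utility $1$ if both numbers are positive and $0$ otherwise. Naming $0$ is an equilibrium worth $0$. Randomizing uniformly over $\{1,\ldots,N\}$ is worth $1$, and for large $N$ no particular number is likely to be named.
\end{example}

In both examples there is one thing that the colluders can predict: they will do better than in equilibrium. This is true of every profitable deviation, so we let them bet on it. Doubling the surplus raises a colluder's utility from $1$ to $3/2$ in the first example, and from $1$ to $2$ in the second.

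We must also make sure that the bets do not create new ways to collude. As long as a player's opponents use old actions, each of her old actions is worth the average of its \emph{double} and of \emph{nothing}. If an opponent uses a new action, we make both offers better than every old action. A best-responding player therefore never holds an old action while someone else holds a new one. So when two players best-respond, they use new actions at exactly the same times, and neither of them ever collects on a bet.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Construction of $\Gamma^{\vec{\sigma}}$}

Define the equilibrium value of type $t_i$, and the surplus over that value, by
\[
v_i(t_i):=\E_\vs[u_i(t_i,\vec a)\mid t_i],
\qquad
g_i(t_i,\vec a):=u_i(t_i,\vec a)-v_i(t_i),
\]
where we fix a bounded version of the conditional expectation. Thus $\E_\vs[g_i\mid t_i]=0$.

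Let $A_i^\vs$ be the disjoint union of $A_i$, a copy $\{a_i^*: a_i\in A_i\}$ of $A_i$ (\emph{double}), and one further action $\bot$ (\emph{nothing}). For an action profile $\vec x\in A^\vs$, set $u_i^\vs(t_i,\vec x):=v_i(t_i)+h_i(t_i,\vec x)$, where $h_i$ is given by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & \vec x_{-i}\in A_{-i} & \vec x_{-i}\notin A_{-i}\\ \hline
x_i=a_i   & g_i(t_i,(a_i,\vec x_{-i}))   & -2\\
x_i=a_i^* & 2g_i(t_i,(a_i,\vec x_{-i}))  & -1\\
x_i=\bot  & 0                            & -1
\end{array}
\]
These utilities are bounded, and the top left entry shows that $\Gamma^\vs$ extends $\Gamma$. The mean of $v_i(t_i)$ is $u_i(\vs)$ no matter how the game is played, so every strategy profile $\vt$ of $\Gamma^\vs$ satisfies
\begin{equation}\label{eq:net}
u_i^\vs(\vt)=u_i(\vs)+\E_\vt[h_i].
\end{equation}

\subsection{Proof of Correctness}

\begin{lemma}\label{lem:nash}
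The profile $\vs$ is a Nash equilibrium of $\Gamma^\vs$.
\end{lemma}

\begin{proof}
Let $i$ play any strategy $\tau_i$ against $\vs_{-i}$. Only the left column of the table occurs, so the mean of $h_i$ is $y_1+2y_2$, where
\[
y_k:=\E_{(\vs_{-i},\tau_i)}\big[g_i(t_i,(a_i,\vec x_{-i}))\cdot\mathbf{1}\{x_i\text{ is in row }k\}\big]
\qquad(k=1,2).
\]
Consider the following strategy in $\Gamma$: draw $x_i$ from $\tau_i(t_i)$, play the underlying action $a_i$ if $x_i$ is in row $k$, and otherwise play a fresh draw from $\sigma_i(t_i)$. Let $r(t_i)$ be the probability that type $t_i$ makes the fresh draw. Switching from $\sigma_i$ to this strategy changes $i$'s utility in $\Gamma$ by $y_k+\E_\vs[r(t_i)g_i]$, which equals $y_k$ because $\E_\vs[g_i\mid t_i]=0$. As $\vs$ is an equilibrium of $\Gamma$, we get $y_1,y_2\le0$. By~\eqref{eq:net}, $\tau_i$ is not a profitable deviation.
\end{proof}

\begin{lemma}\label{lem:two}
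Let $\vt$ be a strategy profile of $\Gamma^\vs$ in which at least two players best-respond. Then every best-responding player $i$ has
\[
u_i^\vs(\vt)=u_i(\vs)-\Pr\nolimits_\vt[\vec x\notin A].
\]
\end{lemma}

\begin{proof}
For each best-responding player $i$, let
\[
G_i:=\E_\vt\big[h_i\cdot\mathbf{1}\{\vec x\in A\}\big],
\qquad
p_i:=\Pr\nolimits_\vt[x_i\in A_i\text{ and }\vec x\notin A].
\]
That is, $G_i$ is the contribution of the top left entry of the table, and $p_i$ is the probability of the top right entry. If $i$ plays $a_i^*$ whenever $\tau_i$ selects an old action $a_i$, her utility changes by $p_i+G_i$. If she plays $\bot$ whenever $\tau_i$ selects an old action, it changes by $p_i-G_i$. Hence
\begin{equation}\label{eq:two}
p_i+G_i\le0\qquad\text{and}\qquad p_i-G_i\le0.
\end{equation}
Adding these inequalities gives $p_i=0$, and then $G_i=0$.

Now let $j\ne i$ be another best-responding player. Since $p_i=p_j=0$, on the event $\vec x\notin A$ both $x_i$ and $x_j$ are almost surely new, and so $h_i=-1$. The event $\vec x\in A$ contributes $G_i=0$ to the mean of $h_i$. Therefore $\E_\vt[h_i]=-\Pr_\vt[\vec x\notin A]$, and the claim follows from~\eqref{eq:net}.
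\end{proof}

\subsubsection{Part (a)}

By Lemma~\ref{lem:nash}, $\vs$ is a Nash equilibrium, so Definition~\ref{def:semi} holds for $|S|=1$. If $|S|\ge2$ and all members of $S$ best-respond in $(\vs_{-S},\vt_S)$, then by Lemma~\ref{lem:two} none of them gets more than under $\vs$. Thus $\vs$ is semi-strong.

\subsubsection{Part (b)}

Let $\vt$ be a Nash equilibrium of $\Gamma^\vs$. Then $u_i^\vs(\vt)\le u_i(\vs)=u_i^\vs(\vs)$ for every $i$, by Lemma~\ref{lem:two} if $n\ge2$ and by Lemma~\ref{lem:nash} if $n=1$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Corollary~\ref{cor:size}}\label{sec:size}

Both lemmas hold, with the same proofs, if a player has several copies of $\bot$. If $n=1$, properties (a) and (b) only say that $\vs$ is optimal, so we can take $\Gamma$ itself for (i) and add $|A|$ copies of $\bot$ to it for (ii). Assume now that $n\ge2$. Since we can pad with copies of $\bot$, it is enough to give each player $i$ at most
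\[
B_i:=|A_i|\cdot\min\{\,n|A|_{max},\ 1+|A_{-i}|\,\}
\]
actions. If $|A_{-i}|\ge2$, then $2|A_i|+1\le3|A_i|\le B_i$ and no change is needed.

If $|A_{-i}|=1$, we delete the doubled actions of $i$, which leaves her with $|A_i|+1\le2|A_i|=B_i$ actions. Lemma~\ref{lem:nash} is unaffected, and Lemma~\ref{lem:two} used these actions only for the first inequality in~\eqref{eq:two}. In $\Gamma$, player $i$ alone determines the action profile. Hence $g_i(t_i,\vec a)\le0$ almost surely for each of the finitely many $\vec a\in A$, since otherwise she would improve on $\sigma_i$ by playing $a_i$ at the types where $g_i(t_i,\vec a)>0$. It follows that $G_i\le0$. The second inequality in~\eqref{eq:two} now gives $0\le p_i\le G_i\le0$, so $p_i=G_i=0$ as before. \qed

\section{Conclusion and Open Problems}\label{sec:conclusion}

Offering each player double or nothing on her surplus makes any Nash equilibrium of a bounded Bayesian game semi-strong and Pareto-dominant. Lemma~\ref{lem:two} also shows that, with two or more players, an equilibrium that uses new actions with positive probability is strictly worse than $\vs$ for everybody. We close with three questions that our argument does not settle.

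\begin{itemize}
\item \textbf{The original construction.} Geffner and Tennenholtz conjecture that their own extension already gives Pareto-dominance for correlated types. We obtain this property with a different extension and do not decide that conjecture.
\item \textbf{Properties beyond (a) and (b).} When $n\ge2$, each old action in our extension is weakly dominated by a fair lottery between its double and $\bot$, and there is an inferior equilibrium in which everyone plays $\bot$. Neither feature is excluded by the theorems of~\cite{gt}. For finite normal-form games, however, their proof shows in addition that all equilibria of their extension agree with $\vs$ once the bets are ignored. Which guarantees of this kind are compatible with extensions of linear size?
\item \textbf{Fewer actions.} For a pure equilibrium of a normal-form game, one new action per player is enough~\cite[Section~4]{gt}. We use $|A_i|+1$ in general. Must the number of new actions grow with the size of the game?
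\end{itemize}

\end{document}
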